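\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{\mathbf{t}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{The counting problem for Heron triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of triangles with integer sides, integer area and
perimeter at most $N$ lies between constant multiples of $N(\log N)^7$ and
$N^{6/5+\ve}$. We also prove that almost all such triangles have no integral
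altitude, and that infinitely many scalene ones have two prime sides.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H(N)$ be the number of Heron triangles of perimeter at most $N$. These
are the non-degenerate triangles whose sides and area are integers, counted
up to congruence. Let $H^*(N)$ be the number of those that are
\emph{primitive}, meaning that the three sides have no common factor. Our
aim is to estimate these two quantities for large $N$.

A triangle with integer sides $A,B,C$ and area $\cA$ satisfies
\begin{equation}\label{heron}
16\cA^2=\big((A+B)^2-C^2\big)\big(C^2-(A-B)^2\big)
       =4A^2B^2-(A^2+B^2-C^2)^2.
\end{equation}
This integer is $3$ modulo $4$ if the perimeter is odd, and is divisible by
$16$ if the perimeter is even. Thus $\cA$ is an integer as soon as it is
rational, and the perimeter is then even. In particular
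\begin{equation}\label{HH}
H(N)=\sum_{k\ge1}H^*(N/k).
\end{equation}

Throughout, $\ve$ is an arbitrarily small positive number whose value may
change from line to line. Implied constants depend at most on $\ve$. We write
$(u,v)$ for a greatest common divisor, $\tau$ for the divisor function and
$\chi$ for the non-principal character modulo $4$.

Our main estimate is as follows.

\begin{thm}\label{main}
Let $\ve>0$. For $N\ge12$ we have
\[
N(\log N)^6\ll H^*(N)\ll N^{6/5+\ve},\qquad
N(\log N)^7\ll H(N)\ll N^{6/5+\ve}.
\]
\end{thm}

The best earlier upper bound known to us is $H(N)\ll N^{25/13+\ve}$, due to
Ionascu, Luca and St\u{a}nic\u{a} \cite{ILS}. Kurz \cite{Ku} has made an
extensive enumeration. The question belongs to the circle of problems around
Manin's conjecture \cite{FMT}, for it amounts to counting rational points on
a del Pezzo surface of degree $2$ with six nodes. We check in
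\S\ref{sec:geom} that the lower bounds in Theorem~\ref{main} have the order
which that conjecture predicts.

We have not been able to prove matching upper bounds, so the order of
magnitude of $H(N)$ remains undetermined. Two qualitative questions, on prime
sides and on integral altitudes, are answered in full by
Theorem~\ref{primes} and Corollary~\ref{alt} below.

\section{Method and further results}

Let $s$ be the semiperimeter of a Heron triangle, and write its sides as
$y+z$, $x+z$, $x+y$. Then $x,y,z,s$ are positive integers with
\begin{equation}\label{eq}
x+y+z=s,\qquad xyzs=\cA^2.
\end{equation}
By a \emph{primitive solution} we mean a quadruple $(x,y,z,s)$ of positive
integers that satisfies \eqref{eq} for some integer $\cA$ and has
$(x,y,z)=1$. Every primitive Heron triangle comes from one. To a primitive
solution we attach the integers
\begin{equation}\label{gcds}
\begin{aligned}
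a&=(y,z), & b&=(x,z), & c&=(x,y),\\
\alpha&=(x,s), & \beta&=(y,s), & \gamma&=(z,s),
\end{aligned}
\end{equation}
and their product $D=abc\alpha\beta\gamma$.

The upper bounds in Theorem~\ref{main} come from an estimate that is uniform
in the sizes of these divisors. Let $M(N;D_0,U)$ be the number of primitive
solutions with
\[
N/2<s\le N,\qquad D_0/2<D\le D_0,\qquad U/2<a\alpha\le U.
\]

\begin{thm}\label{unif}
Let $\ve>0$. Uniformly for $N,D_0,U\ge1$ we have
\[
M(N;D_0,U)\ll N^{\ve}\Big(N+\min\Big\{D_0,\frac{N^2U}{D_0}\Big\}\Big).
\]
\end{thm}

This gives the expected bound $N^{1+\ve}$ outside the range $N<D_0<NU$. The
two terms in the minimum arise from two ways of dividing the solutions among
lattices. In the first we fix the integers \eqref{gcds}, and the solutions
become well separated points on a sphere. In the second we fix an angle of
the triangle, and they become primitive points of plane lattices. Two
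complementary counts are combined in a similar way by Browning and Van
Valckenborgh \cite{BV}, for sums of squareful numbers.

For the lower bounds we average the common divisor of the three forms in the
classical parametrisation of rational triangles. As in Daniel's work
\cite{Da}, a divisibility condition on binary forms is handled by splitting
it into lattices. Lower bounds of the conjectured order for a wide class of
conic bundle surfaces have been obtained by Frei, Loughran and Sofos
\cite{FLS}. Our argument is direct and does not use their results.

The divisors \eqref{gcds} are also useful when the perimeter is fixed. Let
$h(n)$ be the number of Heron triangles of perimeter $n$. The work of Goenka,
Moore and White \cite[Lemma 3.1]{GMW} gives $h(n)\ll n^{1+\ve}$. We save a
power of $n$.

\begin{thm}\label{perim}
Let $\ve>0$, and let $w^2$ be the largest square dividing $n$. Then
\[
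h(n)\ll n^{\ve}(nw)^{5/9}.
\]
In particular $h(n)\ll n^{5/6+\ve}$ for all $n\ge1$.
\end{thm}

We turn to prime sides. It is shown in \cite{ILS} that two given primes are
sides of at most five Heron triangles. Isosceles examples exist for every
prime $p\equiv1\pmod 4$. For two distinct primes the obvious candidates are
the right triangles with sides $p$, $(p^2-1)/2$, $(p^2+1)/2$. Hypothesis~H of
Schinzel and Sierpi\'nski \cite{SS} implies that infinitely many of these
have two prime sides. We know of no earlier unconditional proof that there
are infinitely many scalene examples.

\begin{thm}\label{primes}
As $N\to\infty$, there are $N^{1+o(1)}$ scalene Heron triangles of perimeter
at most $N$ with two prime sides. Moreover, for all large $N$ there is a set
of at least $\exp((\log N)^{1/4})$ primes up to $N$, any two of which are
sides of a scalene Heron triangle.
\end{thm}

The existence proof uses the pigeonhole principle with a highly composite
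modulus, a device introduced by Erd\H{o}s \cite{Er} for sums and differences
of squares of primes.

Our first corollary concerns the oldest construction of Heron triangles, in
which two integral right triangles with a common leg are added or subtracted.
A triangle so obtained has an integral altitude. Heron triangles with no
integral altitude are called \emph{indecomposable}, and examples have been
constructed by Cheney \cite{Ch} and Yiu \cite{Yi}. They turn out to be
typical.

\begin{cor}\label{alt}
Among the Heron triangles of perimeter at most $N$, the proportion that have
an integral altitude is $O(1/\log N)$. The same holds among the primitive
Heron triangles.
\end{cor}

Finally, let $P(n)$ be the largest number of non-degenerate triangles with
vertices in $\{1,\dots,n\}^2$ that share the same perimeter. It is proved in
\cite{GMW} that $n^{5/2}\ll P(n)\ll n^{3+\ve}$.

\begin{cor}\label{grid}
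For every $\ve>0$ we have $P(n)\ll n^{17/6+\ve}$.
\end{cor}

Section~\ref{sec:param} gives the factorisation of a primitive solution,
together with three counting lemmas. In \S\ref{sec:geom} we compare
Theorem~\ref{main} with Manin's conjecture. Theorem~\ref{unif} is proved in
\S\ref{sec:unif}, and Theorem~\ref{main} in \S\ref{sec:main}.
Theorems~\ref{perim} and~\ref{primes} occupy \S\ref{sec:perim} and
\S\ref{sec:primes}. The corollaries are deduced in \S\ref{sec:cor}.

\section{Properties of primitive solutions and of lattices}\label{sec:param}

The following factorisation resembles the one used by Heath-Brown
\cite{HB03} for Cayley's cubic surface.

\begin{lem}\label{factor}
Let $(x,y,z,s)$ be a primitive solution.

\emph{1)} The six integers \eqref{gcds} are pairwise coprime. There are
pairwise coprime positive integers $X,Y,Z,W$ such that
\begin{equation}\label{fac}
x=\alpha bcX^2,\quad y=a\beta cY^2,\quad z=ab\gamma Z^2,\quad
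s=\alpha\beta\gamma W^2,
\end{equation}
and
\begin{equation}\label{cop}
(a,XW)=(b,YW)=(c,ZW)=(\alpha,YZ)=(\beta,XZ)=(\gamma,XY)=1.
\end{equation}

\emph{2)} There are positive integers $m,m'$ with $x+y=c\gamma m$ and
$x+z=b\beta m'$. They satisfy
\begin{align}
\gamma m&=\alpha X^2b+aY^2\beta, & cm&=\alpha W^2\beta-aZ^2b,\label{m1}\\
\beta m'&=\alpha X^2c+aZ^2\gamma, & bm'&=\alpha W^2\gamma-aY^2c,\label{m2}
\end{align}
and
\begin{equation}\label{Delta}
mm'=\Delta,\qquad\text{where}\quad \Delta:=(\alpha XW)^2+(aYZ)^2\le 2s^2.
\end{equation}
\end{lem}

\begin{proof}
A prime dividing three of $x,y,z,s$ divides all four, so each prime divides
at most two of them. Hence the six integers \eqref{gcds} are pairwise
coprime. Also each of them is coprime to the two members of $\{x,y,z,s\}$
that do not occur in its definition. It follows that the four quotients
\[
x/(\alpha bc),\quad y/(a\beta c),\quad z/(ab\gamma),\quad
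s/(\alpha\beta\gamma)
\]
are integers. They are pairwise coprime: the first two, for instance, divide
$x/c$ and $y/c$. Their product is the square $(\cA/D)^2$, so each is a square.
This proves \eqref{fac} and \eqref{cop}.

The equation $x+y=s-z$ now reads
\[
c(\alpha X^2b+aY^2\beta)=\gamma(\alpha W^2\beta-aZ^2b).
\]
Since $(c,\gamma)=1$, this gives \eqref{m1}. In the same way $x+z=s-y$ gives
\eqref{m2}. Multiplying the first equations of \eqref{m1} and \eqref{m2}, we
find
\[
\beta\gamma mm'=\alpha X^2(x+y+z)+\beta\gamma(aYZ)^2=\beta\gamma\Delta.
\]
Finally $\Delta\le xs+yz\le2s^2$.
\end{proof}

A permutation of $x,y,z$ permutes the triples $(a,\alpha,X)$, $(b,\beta,Y)$,
$(c,\gamma,Z)$ in the same way, and fixes $W$ and $D$. This is the symmetry
to which we appeal below.

The next three lemmas are standard. The first is a form of
\cite[Lemma 2]{HB84}.

\begin{lem}\label{prim}
Let $\Lambda\subseteq\Z^2$ be a lattice of index $m$, and let $T_1,T_2>0$.
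The rectangle $(0,T_1]\times(0,T_2]$ contains at most $1+2T_1T_2/m$ points of
$\Lambda$ with coprime coordinates.
\end{lem}

\begin{proof}
The points have distinct slopes, and we order them by slope. Two consecutive
points form with the origin a triangle of area at least $m/2$. These
triangles have disjoint interiors and lie in the closed rectangle.
\end{proof}

For squarefree $q$ put $\psi(q)=\prod_{p\mid q}(p+1)=\#\PP^1(\Z/q\Z)$.

\begin{lem}\label{class}
Let $q$ be squarefree, let $\xi\in\PP^1(\Z/q\Z)$ and let $K\ge2$. The number
of coprime pairs $(u_1,u_2)\in(K,2K]\times(0,K]$ that reduce to $\xi$ is
\[
\frac{K^2}{\zeta(2)\psi(q)}+O(q^2K\log K).
\]
\end{lem}

\begin{proof}
For $r\mid q$, let $\Lambda_r$ be the lattice of vectors that are congruent
modulo $r$ to a multiple of a representative of $\xi$. It has index $r$ and
contains $q\Z^2$. A square of side $T$ therefore contains $T^2/r+O(qT+q^2)$
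of its points. We must count the coprime pairs in $\Lambda_q$, and
$e\mathbf u\in\Lambda_q$ if and only if $\mathbf u\in\Lambda_{q/(q,e)}$.
M\"obius inversion gives
\[
\sum_{e\le2K}\mu(e)
\Big(\frac{K^2(q,e)}{qe^2}+O\Big(\frac{qK}{e}+q^2\Big)\Big).
\]
Extending the main term to all $e$ costs $O(K)$. The complete sum is
\[
\frac{K^2}{q}\prod_{p\mid q}\Big(1-\frac1p\Big)
\prod_{p\nmid q}\Big(1-\frac1{p^2}\Big)=\frac{K^2}{\zeta(2)\psi(q)}.\qedhere
\]
\end{proof}

\begin{lem}\label{rep}
For positive integers $k$ and $n$, the equation $u^2+kv^2=n$ has at most
$6\tau(n)$ solutions in integers.
\end{lem}

\begin{proof}
A solution gives an algebraic integer $u+v\sqrt{-k}$ of norm $n$. The field
$\Q(\sqrt{-k})$ has at most $\tau(n)$ integral ideals of norm $n$, and at
most $6$ units.
\end{proof}

\section{Interpretation of the exponents}\label{sec:geom}

This section explains the conjectural picture and is not used in the proofs.
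The primitive solutions correspond to the rational points with
$x,y,z,\cA>0$ on the surface
\[
S:\quad \cA^2=xyz(x+y+z)
\]
in $\PP(1,1,1,2)$. This is a double plane branched along four lines in
general position. It is a del Pezzo surface of degree $2$ with six nodes, and
on the points in question the perimeter is an anticanonical height.

The minimal desingularisation $\widetilde S$ has geometric Picard rank $8$.
The anticanonical class and the six exceptional curves are independent and
defined over $\Q$. Above the line $x+y=0$, which passes through two of the
nodes, lie the conjugate curves $\Gamma_\pm:\cA=\pm ixz$. If $E$ and $E'$ are
the exceptional curves over these two nodes, then
\[
(\Gamma_++\Gamma_-)^2=(-K_{\widetilde S}-E-E')^2=-2.
\]
This is not divisible by $4$, so $\Gamma_+$ and $\Gamma_-$ have different
classes. The Galois action on the Picard group is thus non-trivial, and the
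Picard rank over $\Q$ is $7$. Manin's conjecture therefore predicts that
$H^*(N)$ has order $N(\log N)^6$. By \eqref{HH}, $H(N)$ should then have
order $N(\log N)^7$.

\section{Proof of Theorem \ref{unif}}\label{sec:unif}

We begin by fixing the six divisors. The coefficients of a diagonal quadratic
form confine its zeros to a few lattices, as in \cite{HB97}. Here we combine
that fact with positivity.

\begin{lem}\label{sphere}
Fix $a,b,c,\alpha,\beta,\gamma$, with product $D$. The number of
corresponding primitive solutions with $s\le N$ is $O(N^\ve(1+N/D))$.
\end{lem}

\begin{proof}
We may assume that there is a solution, so that $D\le\cA\le N^2$. By
\eqref{fac},
\begin{equation}\label{quadric}
\alpha bcX^2+a\beta cY^2+ab\gamma Z^2=\alpha\beta\gamma W^2.
\end{equation}
Modulo $c$ the first two terms vanish, and the other two are units by
Lemma~\ref{factor}. Hence $Z\equiv\lambda W\pmod c$, where
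$ab\gamma\lambda^2\equiv\alpha\beta\gamma\pmod c$. There are $O(c^\ve)$
possibilities for $\lambda$. In the same way each of the other five divisors
kills two terms of \eqref{quadric}, and restricts the ratio of the two
remaining variables to the square roots of a fixed unit. We sort the
solutions into $O(N^\ve)$ classes according to these six ratios.

Take two distinct solutions in one class, marking the second with a prime,
and put
\[
I=\alpha\beta\gamma WW'-\alpha bcXX'-a\beta cYY'-ab\gamma ZZ'.
\]
Then $I\equiv WW'(\alpha\beta\gamma-ab\gamma\lambda^2)\equiv0\pmod c$. The
same calculation applies to the other five divisors, so $D\mid I$.

Attach to a solution the unit vector
$\mathbf e=(\sqrt{x/s},\sqrt{y/s},\sqrt{z/s})$. Distinct primitive solutions
give distinct vectors, and
\[
I=\sqrt{ss'}-\sqrt{xx'}-\sqrt{yy'}-\sqrt{zz'}
 =\tfrac12\sqrt{ss'}\,|\mathbf e-\mathbf e'|^2>0.
\]
Thus $I\ge D$, and $|\mathbf e-\mathbf e'|^2\ge2D/N$. Comparing areas of
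caps, we see that the unit sphere holds $O(1+N/D)$ points with this
separation.
\end{proof}

In the second count we fix the variables that occur in $\Delta$.

\begin{lem}\label{plane}
Fix $a,\alpha,X,Y,Z,W$, and let $V>0$. The number of corresponding primitive
solutions with $N/2<s\le N$ and $b\beta c\gamma\le V$ is $O(N^\ve(1+V/N))$.
\end{lem}

\begin{proof}
One of $x+y$ and $x+z$ exceeds $s/2$. By symmetry it is enough to count the
solutions with $x+y>N/4$. By \eqref{Delta} there are $O(N^\ve)$ choices for
$m$, and we fix one. Then $c\gamma=(x+y)/m>N/(4m)$, so that
\[
b\beta\le T:=4mV/N.
\]
By \eqref{m1} the pair $(b,\beta)$ determines $c$ and $\gamma$, and it lies
in the lattice
\[
\alpha X^2b+aY^2\beta\equiv0\pmod m.
\]
Lemma~\ref{factor} gives $(\alpha X,aY)=1$, so this lattice has index $m$. It
also gives $(b,\beta)=1$. Since $b\le N$, the pair lies in one of
$O(\log2N)$ rectangles $(0,2^{j+1}]\times(0,2^{-j}T]$. By Lemma~\ref{prim}
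each rectangle contributes at most $1+4T/m=1+16V/N$.
\end{proof}

We can now prove Theorem~\ref{unif}. We may assume that $U\le2N^2$ and
$D_0\le2N^2$, since otherwise there is nothing to count. There are
$O(N^\ve D_0)$ sextuples with product in $(D_0/2,D_0]$. Hence
Lemma~\ref{sphere} gives
\[
M(N;D_0,U)\ll N^\ve(D_0+N).
\]
On the other hand $XYZW=\cA/D\le2N^2/D_0$. So there are $O(N^{2+\ve}U/D_0)$
choices for $a,\alpha,X,Y,Z,W$. Lemma~\ref{plane} with $V=2D_0/U$ gives
\[
M(N;D_0,U)\ll\frac{N^{2+\ve}U}{D_0}\Big(1+\frac{D_0}{NU}\Big)
=N^\ve\Big(\frac{N^2U}{D_0}+N\Big).
\]
These two estimates together prove the theorem.

\section{Proof of Theorem \ref{main}}\label{sec:main}

By \eqref{HH} it is enough to prove the two bounds for $H^*(N)$. Since
$H^*(12)=1$, we may suppose that $N$ is large.

\subsection{The upper bound}
By symmetry we may assume that $a\alpha$ is the least of $a\alpha$, $b\beta$,
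$c\gamma$, so that $a\alpha\le D^{1/3}$. We divide $s$, $D$ and $a\alpha$
into dyadic ranges. Then $H^*(N)$ is bounded by a sum of $O((\log N)^3)$
terms $M(N_0;D_0,U)$ with $N_0\le N$ and $U\le2D_0^{1/3}$. For each of them
\[
\min\{D_0,\,N^2U/D_0\}\ll\min\{D_0,\,N^2D_0^{-2/3}\}\le N^{6/5}.
\]
The upper bound follows from Theorem~\ref{unif}.

\subsection{The lower bound}
Consider integer quadruples $\bt=(u_1,u_2,v_1,v_2)$ with
\[
0<u_2<u_1,\qquad 0<v_2<v_1,\qquad (u_1,u_2)=(v_1,v_2)=1.
\]
We use the classical parametrisation (see \cite[Chapter V]{Di})
\[
A=u_1u_2(v_1^2+v_2^2),\quad B=v_1v_2(u_1^2+u_2^2),\quad
C=(u_1v_2+u_2v_1)(u_1v_1-u_2v_2).
\]
Let $\theta=2\arctan(u_2/u_1)$ and $\phi=2\arctan(v_2/v_1)$. Both angles are
acute, and
\[
(A,B,C)=\tfrac12(u_1^2+u_2^2)(v_1^2+v_2^2)
\big(\sin\theta,\ \sin\phi,\ \sin(\theta+\phi)\big).
\]
So $A,B,C$ are the sides of a triangle with angles $\theta$, $\phi$,
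$\pi-\theta-\phi$, and its area $\frac12BC\sin\theta$ is rational. On
dividing by $\gcd(A,B,C)$ we obtain a primitive Heron triangle. It arises
from at most six quadruples, because $\theta$ and $\phi$ determine $\bt$.
Note also that
\begin{equation}\label{per}
A+B+C=2u_1v_1(u_1v_2+u_2v_1)\le4u_1^2v_1^2.
\end{equation}

For an odd prime $p$ we define a set
$\mathcal B_p\subseteq\PP^1(\F_p)\times\PP^1(\F_p)$. It consists of the four
points of $\{(1:0),(0:1)\}^2$ and the points $((1:\iota),(1:-\iota))$ with
$\iota^2=-1$. Thus
\[
\rho(p):=\#\mathcal B_p=5+\chi(p).
\]
Direct substitution shows that $A$, $B$ and $C$ all vanish on $\mathcal B_p$.
We extend $\rho$ multiplicatively to odd squarefree integers.

Let $\Pi$ be the product of the primes in $(20,N^{1/1000}]$. Let $d(\bt)$ be
the product of the primes $p\mid\Pi$ for which $((u_1:u_2),(v_1:v_2))$
reduces to a point of $\mathcal B_p$. Then $d(\bt)$ divides $\gcd(A,B,C)$,
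and \eqref{per} gives
\begin{equation}\label{low1}
H^*(N)\ge\tfrac16\,\#\{\bt:\ 4u_1^2v_1^2\le Nd(\bt)\}.
\end{equation}

Fix $d\mid\Pi$ with $d\le N^{1/50}$, and let $K_1\in[N^{1/5},N^{1/4}]$ be a
power of $2$. Put $K_2=\sqrt{Nd}/(8K_1)$, so that $K_2\ge N^{1/5}$. On the
box
\[
(K_1,2K_1]\times(0,K_1]\times(K_2,2K_2]\times(0,K_2]
\]
we have $4u_1^2v_1^2\le64K_1^2K_2^2=Nd$. Let $q\mid\Pi$ with $q\le N^{1/40}$.
By Lemma~\ref{class} and the Chinese remainder theorem, the number of $\bt$
in the box with $q\mid d(\bt)$ is
\[
\big(1+O(N^{-1/20})\big)\frac{Nd}{64\,\zeta(2)^2}\cdot
\frac{\rho(q)}{\psi(q)^2}.
\]
We apply this with $q=d$, and subtract the counts for $q=dp$ with
$p\mid\Pi/d$. Since
\[
\sum_{p>20}\frac{\rho(p)}{(p+1)^2}\le\sum_{n\ge22}\frac6{n^2}<\frac13,
\]
the box contains $\gg Nf(d)$ quadruples with $d(\bt)=d$, where
$f(d)=d\rho(d)/\psi(d)^2$. All of them are counted in \eqref{low1}, and
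different pairs $(d,K_1)$ give disjoint sets. There are $\gg\log N$ choices
for $K_1$. Hence
\begin{equation}\label{low2}
H^*(N)\gg N\log N\sum_{d\mid\Pi,\ d\le N^{1/50}}f(d).
\end{equation}

We have $f(p)=(5+\chi(p))/p+O(p^{-2})$ and $f(p)\le6/p$. Mertens' estimates
and the convergence of $\sum_p\chi(p)/p$ give
\[
\Sigma:=\sum_{d\mid\Pi}f(d)=\prod_{p\mid\Pi}(1+f(p))\gg(\log N)^5
\]
and
\[
\sum_{d\mid\Pi}f(d)\log d
=\Sigma\sum_{p\mid\Pi}\frac{f(p)\log p}{1+f(p)}
\le\frac{7}{1000}\,\Sigma\log N.
\]
The terms with $d>N^{1/50}$ therefore contribute at most $7\Sigma/20$ to
$\Sigma$. It now follows from \eqref{low2} that $H^*(N)\gg N(\log N)^6$,
which completes the proof.

\section{Proof of Theorem \ref{perim}}\label{sec:perim}

A Heron triangle of perimeter $n$ is a multiple of a primitive one, whose
semiperimeter $s$ divides $n$. There are $O(n^\ve)$ choices for $s$ and for
the factorisation $s=\alpha\beta\gamma W^2$, and we have $W\le w$. Put
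$T=nw$. From \eqref{fac},
\begin{equation}\label{prod}
abc\,XYZ=\Big(\frac{xyz}{\alpha\beta\gamma}\Big)^{1/2}\le sW\le T.
\end{equation}

Suppose first that $abc\le T^{2/3}$. Then \eqref{prod} gives
\[
(bcX)(acY)(abZ)\le T^{5/3}.
\]
By symmetry we may assume that $bcX\le T^{5/9}$. There are $O(T^{5/9+\ve})$
choices for $b,c,X$, and these fix $x=\alpha bcX^2$. By \eqref{eq},
\[
(2\cA)^2+xs(y-z)^2=xs(s-x)^2.
\]
Lemma~\ref{rep} leaves $O(n^\ve)$ values for $y-z$, while $y+z=s-x$ is
already known.

Suppose next that $abc>T^{2/3}$. By symmetry we may assume that
$a\le(abc)^{1/3}$. Then \eqref{prod} gives
\[
aXYZ\le T(abc)^{-2/3}\le T^{5/9}.
\]
There are $O(T^{5/9+\ve})$ choices for $a,X,Y,Z$, and these fix $\Delta$. By
\eqref{Delta} there are $O(n^\ve)$ choices for $m$. The two equations
\eqref{m1} then determine $b$ and $c$.

Each case contributes $O(n^\ve T^{5/9})$, as required. The last assertion of
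the theorem follows from $w\le n^{1/2}$.

\section{Proof of Theorem \ref{primes}}\label{sec:primes}

\subsection{The upper bound}
A triangle with two distinct prime sides is primitive. We label it so that
these sides are $x+y=c\gamma m$ and $x+z=b\beta m'$.

If $m>1$ and $m'>1$, then $b=\beta=c=\gamma=1$. In this case $D=a\alpha$
divides $y+z=s-x$, so that $D\le N$. By Lemma~\ref{sphere} the number of such
triangles is
\[
\ll N^\ve\sum_{a\alpha\le N}\Big(1+\frac N{a\alpha}\Big)\ll N^{1+\ve}.
\]

Otherwise we may assume by symmetry that $m'=1$. Then $m=\Delta\ge2$, so
$c=\gamma=1$ and $\Delta=x+y\le N$. Since $a\alpha XYZW\le\Delta$, there are
$O(N^{1+\ve})$ choices for $a,\alpha,X,Y,Z,W$. These determine $b$ and
$\beta$ by \eqref{m2}.

\subsection{The construction}
Suppose that $p=u_1^2+u_2^2$ and $q=v_1^2+v_2^2$ are distinct odd primes,
with $u_1>u_2>0$, $v_1>v_2>0$ and
\begin{equation}\label{same}
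u_1u_2=v_1v_2.
\end{equation}
The right triangles with sides $2u_1u_2,\ u_1^2-u_2^2,\ p$ and
$2v_1v_2,\ v_1^2-v_2^2,\ q$ have a leg in common. Joining them along it gives
a Heron triangle with sides
\[
p,\qquad q,\qquad (u_1^2-u_2^2)+(v_1^2-v_2^2).
\]
The third side is even, so the triangle is scalene and determines the set
$\{p,q\}$. Its perimeter is less than $2(p+q)$. It remains to find many
primes that satisfy \eqref{same}.

We need two classical results. The first is the Landau--Page theorem
\cite[Chapter 14]{Dav}. It gives an absolute constant $c_1>0$ such that at
most one real primitive Dirichlet character of conductor at most
$\exp(\sqrt{\log N})$ has a real zero of its $L$-function exceeding
$1-c_1/\sqrt{\log N}$. If there is such a character, we call it exceptional.
For large $N$ its conductor is not $1$, $4$ or $8$, and so it has an odd
prime factor $\ell_0$.

The second is the prime ideal theorem for $\Q(i)$
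\cite[Theorems 5.13 and 5.35]{IK}. Let $\eta$ be a ray class character modulo
a positive integer $Q\le\exp(\sqrt{\log N})$. Then, for an absolute constant
$c_2>0$,
\begin{equation}\label{pit}
\sum_{\mathrm N\mathfrak p\le N}\eta(\mathfrak p)\log\mathrm N\mathfrak p
=\delta_\eta N-\frac{N^{\sigma}}{\sigma}
+O\big(QNe^{-c_2\sqrt{\log N}}\big).
\end{equation}
Here $\delta_\eta$ is $1$ if $\eta$ is principal and $0$ otherwise. The term
$N^\sigma/\sigma$ can be present only when $\eta$ is real, and
$\sigma\in[\frac12,1)$ is then a zero of the $L$-function of $\eta$.

Let $Q$ be the product of the odd primes $\ell\le(\log N)^{1/3}$, omitting
$\ell_0$ if it exists, and let $r$ be the number of its prime factors. For
large $N$ we have
\begin{equation}\label{Qsize}
Q\le\exp\big(2(\log N)^{1/3}\big),\qquad
r\gg\frac{(\log N)^{1/3}}{\log\log N}.
\end{equation}
Put $G=(\Z[i]/Q\Z[i])^\times$, and let $G_0$ be the set of classes
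$u_1+iu_2\in G$ with $Q\mid u_1u_2$. Its component at $\ell$ is
$\F_\ell^\times\cup i\,\F_\ell^\times$, so $G_0$ is a subgroup containing
$i$. The quotient $G/G_0$ is a product over $\ell\mid Q$ of cyclic groups of
order $(\ell-\chi(\ell))/2$. In particular
\begin{equation}\label{index}
[G:G_0]\le(2/3)^rQ.
\end{equation}

The characters of $G/G_0$ are ray class characters modulo $Q$. Each cyclic
factor has just one character of order $2$, namely the Legendre symbol of the
norm. So every real character has the form $\chi_e\circ\mathrm N$, where
$\chi_e$ is the Jacobi symbol modulo some $e\mid Q$. Up to finitely many
Euler factors, its $L$-function is the product of those of $\chi_e$ and
$\chi_e\chi$. These two characters have conductors $e$ and $4e$, so neither
is exceptional. Hence any $\sigma$ that occurs in \eqref{pit} is at most
$1-c_1/\sqrt{\log N}$.

We average \eqref{pit} over the characters of $G/G_0$. By \eqref{Qsize} the
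main term $N/[G:G_0]$ dominates the errors. It also dominates the
contribution $O(\sqrt N\log N)$ of the inert and ramified primes. Let
$\mathcal P$ be the set of odd primes $p=u_1^2+u_2^2\le N$ with
$Q\mid u_1u_2$. By \eqref{index},
\[
\#\mathcal P\gg\frac{N}{[G:G_0]\log N}
\ge\frac{(3/2)^r}{\log N}\cdot\frac NQ.
\]
In view of \eqref{Qsize} we get $\#\mathcal P\ge\exp((\log N)^{1/4})N/Q$ for
large $N$.

For $p\in\mathcal P$ the product $u_1u_2$ is a positive multiple of $Q$ not
exceeding $N$, so it takes at most $N/Q$ values. Some value is therefore
shared by at least $\exp((\log N)^{1/4})$ primes, which proves the second
assertion of the theorem. Moreover the number of pairs
$\{p,q\}\subseteq\mathcal P$ satisfying \eqref{same} is at least
\[
\#\mathcal P-N/Q\ge N/Q=N^{1-o(1)}.
\]
They give distinct triangles of perimeter at most $4N$. Replacing $N$ by
$N/4$ completes the proof of the first assertion.

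\section{Proof of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary \ref{alt}}
Take a Heron triangle of perimeter at most $N$, with sides $A,B,C$. Suppose
that the altitude $g$ onto $C$ is an integer. Let $u,v\ge0$ be the distances
from its foot to the ends of $C$, so that
\[
A^2=g^2+u^2,\qquad B^2=g^2+v^2,\qquad C=|u\pm v|.
\]
By the cosine rule $u$ and $v$ are rational, and hence they are integers.
Thus $e=A+u$ and $f=B+v$ divide $g^2$, and both lie in $[g,N]$. The triple
$(g,e,f)$ determines $A,B,u,v$, so it comes from at most two triangles.

There are positive integers $t_{ij}$, for $0\le i,j\le2$, such that
\[
g=\prod t_{ij},\qquad e=\prod t_{ij}^{\,i},\qquad f=\prod t_{ij}^{\,j}.
\]
To see this, let $p^k$ exactly divide $g$. Write the exponents of $p$ in $e$
and $f$ as $i_1+\dots+i_k$ and $j_1+\dots+j_k$, with all terms in
$\{0,1,2\}$. Then put one factor $p$ into $t_{i_\nu j_\nu}$ for each $\nu$.

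Define integers $r_{ij}\ge0$ by $2^{r_{ij}}\le t_{ij}<2^{r_{ij}+1}$, and set
\[
R=\sum r_{ij},\qquad R_1=\sum i\,r_{ij},\qquad R_2=\sum j\,r_{ij},\qquad
L=\frac{\log N}{\log 2}.
\]
The condition $e,f\in[g,N]$ implies that $R\le L$ and that $R_1,R_2$ lie in
$(R-9,L]$. Once $R,R_1,R_2$ are given, the exponents $r_{00},r_{10},r_{01}$
are determined by the other six. So there are $O(L^6)$ choices for
$(r_{ij})$, and each allows $2^R$ choices for $(t_{ij})$. The number of
triangles with an integral altitude is therefore
\[
\ll L^6\sum_{0\le R\le L}2^R(L-R+10)^2\ll N(\log N)^6.
\]

Now $t_{11}$ divides $e$, $f$, $g^2/e$ and $g^2/f$. Hence it divides $2A$,
$2B$, $2u$, $2v$ and $2C$. For a primitive triangle this forces
$r_{11}\le1$, and the bound improves to $O(N(\log N)^5)$. Both assertions now
follow from the lower bounds in Theorem~\ref{main}.

\subsection{Proof of Corollary \ref{grid}}
The link between this problem and Heron triangles comes from \cite{GMW}. By
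Lemma~\ref{rep}, a triangle has $O(n^{2+\ve})$ congruent copies in the grid.
It is therefore enough to show that a given perimeter allows
$O(n^{5/6+\ve})$ congruence classes.

Write the sides as $k_j\sqrt{d_j}$ for $1\le j\le3$, with $d_j$ squarefree
and $k_j^2d_j\le2n^2$. Square roots of distinct squarefree integers are
linearly independent over $\Q$. So the perimeter determines, for each $d$,
the sum of the $k_j$ with $d_j=d$. If the $d_j$ are distinct, this determines
the sides.

Suppose that $d_1=d_2=d\ne d_3$. There are at most two choices for $d$. Then
$k_1+k_2$ and the third side $C$ are known, and so is the integer
$e=d(k_1+k_2)^2-C^2$. It is positive by the triangle inequality. The area
$\cA$ lies in $\frac12\Z$, and \eqref{heron} gives
\[
(4\cA)^2+de(k_1-k_2)^2=eC^2.
\]
Lemma~\ref{rep} leaves $O(n^\ve)$ possibilities for $k_1-k_2$.

Suppose finally that $d_1=d_2=d_3=d$. The triangle with sides $k_1,k_2,k_3$
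has rational area $\cA/d$, so it is a Heron triangle. Its perimeter is a known
integer of size $O(n)$. By Theorem~\ref{perim} there are $O(n^{5/6+\ve})$
possibilities, and the corollary follows.

\end{document}
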